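\documentclass[reprint,amsmath,amssymb,aps,pra,onecolumn]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\hm}{\hat\mu}
\newcommand{\uo}{u^{\circ}}
\newcommand{\av}[1]{\overline{#1}}

\begin{document}

\title{Equation of state and immiscibility of a quasi-two-dimensional heteronuclear Bose mixture at finite temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Phase separation was recently observed in a quasi-two-dimensional (2D) $^{23}$Na--$^{87}$Rb mixture and interpreted with mean-field theory. We derive the thermodynamics of such a mixture from the many-body Hamiltonian, for arbitrary masses and axial frequencies and for weak repulsive potentials. We prove a formula for the pressure whose error bound holds uniformly through the Berezinskii--Kosterlitz--Thouless (BKT) fluctuation region. It shows that $g_{12}^2=g_{11}g_{22}$ is the asymptotically exact miscibility threshold, down to phase-space densities within an additive constant of the BKT value. For immiscible mixtures above the fluctuation region, we also prove the leading correction to mean-field theory. This gives the coexistence curve and the mutual solubility of the two species in closed form. In a harmonic trap we obtain the core-and-ring profile, including the thermal displacement of its interface.
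\end{abstract}

\maketitle

\section{Introduction}

Whether two repulsive Bose gases mix is one of the basic questions about quantum mixtures. At zero temperature, mean-field theory predicts separation for $g_{12}^2>g_{11}g_{22}$ \cite{MF}, and quantum fluctuations modify this only near the threshold \cite{NP}. The finite-temperature problem is less settled. Hartree--Fock phase diagrams are available in three dimensions \cite{VS}. Popov theory predicts thermal demixing of a miscible gas \cite{Ota}, but path-integral simulations do not find it \cite{Spada}. In 2D, symmetric mixtures and their BKT transitions have been studied with renormalization-group and classical-field methods \cite{Karle,Roy}, and the simulations of Ref.~\cite{Roy} agree with Hartree--Fock theory only well below the BKT temperature.

Liao \textit{et al.} \cite{Liao} have now prepared a quasi-2D Na--Rb mixture in the BKT regime and imaged a Rb core inside a partial ring of Na. They estimated the threshold from the zero-temperature criterion and described the wings and the center with two different mean-field theories. They left open an analysis that includes the fluctuation region in between.

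Controlled results at these temperatures concern a single species. Its fluctuation region is known numerically \cite{PS,Rabahi}. The leading interaction term of its free energy is proved in Ref.~\cite{DMS}, and a second-order upper bound in Ref.~\cite{HJ}. Classical field theories have been derived from Bose gases in a fixed box or trap \cite{LNR,Liang}. For repulsive gases such derivations usually use a positive-definite interaction, which an immiscible mixture does not have.

Here we determine the pressure of the quantum mixture in the thermodynamic limit, with proved error bounds. We assume neither positive definiteness nor any symmetry between the species, and we keep all axial levels. Our formulas have the form suggested by Popov's theory \cite{Popov}. To our knowledge, no such formula has previously been proved for a 2D mixture at finite temperature.

Section II defines the model and states the two theorems. Section III compares the gas with a classical field, and Section IV bounds its pressure. Section V derives the miscibility criterion, the solubility and the trapped profiles. The longer estimates are in the Appendices.

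\section{Overview of the Model}

We set $\hbar=k_BT=1$. A point $r=(x,z,i)$ consists of a position $x$ on a square torus of area $A$, a height $z$, and a species $i=1,2$. In formulas for species $i$, the index $j$ denotes the other species. Integrals over $r$ include the species sum, and $\int_x$ means the integral at fixed $x$. The Hamiltonian is
\begin{equation}
\hat H=\sum_a h_a+W,\qquad h=-\frac{\nabla^2}{2m_i}+\frac{m_i\omega_i^2z^2}{2}-\frac{\omega_i}{2},\qquad W=\eps\sum_{a<b}v(r_a,r_b).
\end{equation}
The three pair potentials $v_{11},v_{22},v_{12}$ that make up $v$ are fixed, radial, continuous, nonnegative and not identically zero, with range at most $R$. The strength $\eps$ is small. With $\chi_i$ the axial ground states, the 2D couplings and the miscibility ratio are
\begin{equation}
g_{il}=\eps\int d^2x\,dz\,dz'\,\chi_i(z)^2\,v_{il}(x,z-z')\,\chi_l(z')^2,\qquad \gamma=\frac{g_{12}}{\sqrt{g_{11}g_{22}}}.
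\end{equation}
For short range these reduce to the couplings of Ref.~\cite{Liao}. The pressure is $P(\mu_1,\mu_2)=\lim A^{-1}\ln\Xi$, where $\Xi$ is the grand partition function. The limit $A\to\infty$ exists (Appendix D) and is always taken first. Constants $C,c>0$ depend only on $m_i$, $\omega_i$ and $v$.

Our reference is the ideal gas with both chemical potentials equal to $-\Delta$. It has partition function $\Xi_0$, pressure $P_{\rm id}$, and density matrix $G=(e^{h+\Delta}-1)^{-1}$. Put $L=\ln(1/\Delta)$ and $X=\Delta/\eps$. The reference densities and zero-momentum Hartree--Fock shifts are
\begin{align}
n_i^0&=-\frac{m_i}{2\pi}\sum_{\nu\ge0}\ln(1-e^{-\Delta-\nu\omega_i}),\\
\Sigma_i&=\frac{\eps}{A}\iint v(r,r')\left[\chi_i(r)^2G(r',r')+\chi_i(r)\chi_i(r')G(r,r')\right]
=\frac{2g_{ii}m_i+g_{12}m_j}{2\pi}L+\eps[\sigma_i+o(1)].\label{Sigma}
\end{align}
Here $\chi_i(r)$ vanishes on species $j$. The last equality holds as $\Delta\to0$ and defines constants $\sigma_i$, which come from the excited axial levels and the finite range. We set
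\begin{gather}
\hm_i=\mu_i-\Sigma_i,\qquad P_0=P_{\rm id}+\sum_i(\mu_i+\Delta)n_i^0-\frac{\langle W\rangle_0}{A},\\
\Pi=\max_{q_1,q_2\ge0}\Big[\sum_i\hm_iq_i-\frac12\sum_{il}g_{il}q_iq_l\Big],\label{Pi}
\end{gather}
where $\langle W\rangle_0=\frac\eps2\iint v\,[G(r,r)G(r',r')+G(r,r')^2]$.

\begin{theorem}
There are $C,\Delta_0>0$ such that, whenever $\eps\le\Delta\le\Delta_0$ and $|\hm_1|,|\hm_2|\le\Delta$,
\begin{equation}
|P-P_0-\Pi|\le C\mathcal E,\qquad \mathcal E=\Delta+\Delta^3/\eps .
\end{equation}
The constants are uniform when $v_{12}$ is multiplied by a factor in $[0,2]$.
\end{theorem}

Relative to the scale $\Delta X$ of $\Pi$, the error is $\eta=1/X+\Delta$. The fluctuation region \cite{PS} corresponds to $X$ of order one. It is included, and there the error is $O(\eps)$, while $\langle W\rangle_0/A$ is of order $\eps\ln^2\eps$.

\begin{theorem}
Fix $\gamma>1$ and $\theta>0$. Let $\eps\to0$ with $\eps\ll\Delta\ll\sqrt\eps$, $|\hm_i|\le\Delta$ and $\max_i\hm_i\ge\theta\Delta$. Put $b_j=g_{12}\hm_i/g_{ii}-\hm_j$. Then
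\begin{gather}
P=P_0+\max_ip_i+o(\Delta),\\
p_i=\frac{\hm_i^2}{2g_{ii}}+\frac{m_i}{2\pi}\Big[\hm_i\ln\frac{2\hm_i}{\Delta}-\hm_i+\Delta\Big]+\frac{m_j}{2\pi}\Big[b_j\ln\frac{b_j}{\Delta}-b_j+\Delta\Big],
\end{gather}
where the maximum runs over those $i$ with $\hm_i>0$ and $b_j>0$.
\end{theorem}

The branch $p_i$ describes a quasicondensate of species $i$, in which atoms of species $j$ dissolve with an energy gap $b_j$. A uniform gas at a fixed fraction of its BKT temperature has $X$ of order $L$, so it lies within the range of Theorem 2.

\section{Reduction to a Classical Field}

Let $\G$ be the centered complex Gaussian law with covariance $G$. The reference Gibbs state is the mixture $\int|\phi\rangle\langle\phi|\,d\G(\phi)$ of coherent states. Given $\phi$, the particle positions form a Poisson process of intensity $\rho=|\phi|^2$. These classical representations are also used in Refs.~\cite{Liang,DNR}. Write
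\[
\mu_i'=\mu_i+\Delta,\qquad V_x(\phi)=\frac\eps2\int_xdr\int dr'\,v(r,r')\rho(r)\rho(r').
\]
Our hypotheses give $0\le\mu_i'\le C\eps(X+L)\le C\Delta L$.

For a law $\Q$, let $S(\Q)$ be its entropy relative to $\G$. Use $\int|\phi\rangle\langle\phi|\,d\Q$ as a trial state. By monotonicity, its quantum relative entropy is at most $S(\Q)$. Hence
\begin{equation}
\ln\frac{\Xi}{\Xi_0}\ge-S(\Q)-\E_\Q\int d^2x\Big[V_x-\int_x\mu'\rho\Big].\label{lower}
\end{equation}

In the other direction, the Golden--Thompson inequality bounds $\Xi/\Xi_0$ by the reference average of $e^{\mu'\cdot N-W}$, which depends only on the positions. Given $\phi$, the weight $e^{\mu'\cdot N}$ produces a factor $\exp\int(e^{\mu'}-1)\rho$ and raises the intensity to $e^{\mu'}\rho$. Since $v\ge0$, lowering the intensity back to $\rho$ can only increase the average of $e^{-W}$.

We estimate that Poisson average by Janson's argument \cite{Janson}. Let $\varsigma(r)=\eps\int v(r,r')\rho(r')dr'$. Then
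\begin{align*}
\langle We^{-tW}\rangle&=\frac12\iint\eps v\,\rho(r)\rho(r')\,e^{-t\eps v}\Big\langle e^{-tW}e^{-t\eps\sum_a[v(r,r_a)+v(r',r_a)]}\Big\rangle\\
&\ge\langle e^{-tW}\rangle\,\frac12\iint\eps v\,\rho(r)\rho(r')\,e^{-t[\eps v+\varsigma(r)+\varsigma(r')]}.
\end{align*}
The first line is the Mecke formula. The second uses the Harris inequality for two decreasing functions of a Poisson process \cite{LP}, followed by Jensen's inequality. Divide by $\langle e^{-tW}\rangle$, integrate over $0\le t\le1$, and use $(1-e^{-y})/y\ge1/(1+y)$. This gives $\Xi/\Xi_0\le\E_\G\exp(-\int U_x\,d^2x)$, where
\begin{equation}
U_x=\frac12\int_xdr\int dr'\frac{\eps v\,\rho(r)\rho(r')}{1+\eps v+\varsigma(r)+\varsigma(r')}-\int_x(e^{\mu'}-1)\rho .\label{U}
\end{equation}
An overline will denote the expectation averaged over $x$. The Gibbs variational principle yields
\begin{equation}
\frac1A\ln\frac{\Xi}{\Xi_0}\le-\inf_\Q\mathcal F(\Q),\qquad \mathcal F(\Q)=\frac{S(\Q)}{A}+\av{U},\label{upper}
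\end{equation}
where $\Q$ ranges over laws with bounded density relative to $\G$.

\section{Bounding the Quasi-2D Pressure}

We now prove Theorem 1. Let $Y$ have law $\G$. For $u\in\mathbb C^2$ write $u\chi$ for the field $u_i\chi_i(z)$, and define
\[
I_x(u)=V_x(Y+u\chi)-\int_x\mu'|Y+u\chi|^2 .
\]
By Wick's theorem, its mean at fixed $u$ is
\begin{equation}
I(u)=F_*+w(u)-\Delta|u|^2,\qquad w(u)=\Pi-\sum_i\hm_i|u_i|^2+\frac12\sum_{il}g_{il}|u_i|^2|u_l|^2,
\end{equation}
with $F_*=P_{\rm id}-P_0-\Pi$. The function $w$ has minimum zero and satisfies
\begin{equation}
\eps|u|^4\le C[w(u)+\eps X^2].\label{coercive}
\end{equation}

For the lower bound, shift $Y$ by $u\chi$, where $w(u)=0$. The entropy per area is $(e^\Delta-1)|u|^2$, so Eq.~\eqref{lower} gives $P\ge P_0+\Pi-C\Delta^2X$.

For the upper bound, fix $\Q$. We first write $\phi=Y+Z$, with $Z$ controlled by the entropy. Call the modes in the axial ground state with $k^2\le\Delta$ \emph{low}, and all others \emph{high}. Talagrand's Gaussian transport inequality \cite{Talagrand} states that any law can be coupled to the Gaussian so that $\E\langle Z,G^{-1}Z\rangle$ is at most its relative entropy. Apply it to the high modes, conditionally on the low modes of $\phi$, and draw the low modes of $Y$ independently. Then $Y$ has law $\G$, and $\E|Z_k|^2=\E|\phi_k|^2+G_k$ for each low mode.

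The relative entropy of the low modes of $\phi$ is at least
\[
\sum_{\rm low}\Big\{[G_k^{-1}-t(k^2+\eps)]\,\E|\phi_k|^2+\ln[t(k^2+\eps)G_k]\Big\}
\]
for any $t>0$, by comparison with the Gaussian of variances $1/[t(k^2+\eps)]$. There are $O(\Delta A)$ low modes, each with $G_k\ge c/\Delta$. The logarithms therefore sum to at least $-C_t\Delta A$.

Let $\psi(x)$ and $u(x)$ be the amplitudes of $Y$ and $Z$ in the axial ground state. Introduce the local quantities
\[
\|f\|_x^2=\int_x|f|^2+\int_{|x'-x|\le2R}|f(r')|^2dr',\qquad D(x)=\|Z-u(x)\chi\|_x^2,\qquad s_0(x)=\|Y\|_x^2+X+L.
\]
The integral of $D$ is bounded by a constant times the sum of $\int|\nabla u|^2$ and the squared norm of the axially excited part of $Z$. Since $G^{-1}\ge h+\Delta$, the chain rule for entropy gives, for some $c_0\in(0,1)$,
\begin{equation}
\frac{S(\Q)}A\ge\Delta\av{|u|^2}+c_0\,\av{|\nabla u|^2+D}-t\,\av{|\nabla u|^2+\eps|u|^2}-C_t\Delta.\label{entropy}
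\end{equation}

Next we bound the energy. Let $\uo$ be the projection of $u$ onto the ball $|u|^2\le\delta/\eps$. With a dot denoting the scalar product on $\mathbb C^2=\mathbb R^4$, define the fluctuating part
\[
\mathcal R_x=I_x(\uo)-I(\uo)-2\Delta\,\psi\cdot(u-\uo).
\]
The following two estimates are proved in Appendices A and B.

\begin{lemma}
For each $\kappa\in(0,1)$ there are $\delta,c_\kappa,C_\kappa>0$ such that, for $\Delta$ small enough depending on $\kappa$, pointwise
\[
U_x+\Delta|u|^2+\kappa D\ge F_*+\mathcal R_x+(1-\kappa)\min\{w(u),\Delta X\}+c_\kappa\left[w(\uo)+|u-\uo|^2\right]-C_\kappa\eps^2s_0^3 .
\]
\end{lemma}

\begin{lemma}
Define $\tau\ge0$ by $\Delta\tau^2=\av{|\nabla u|^2+w(\uo)}$. Then $\av{\mathcal R}\ge-C\Delta(1+\tau)^{5/3}-C\Delta^2/\sqrt\eps$.
\end{lemma}

Take $\kappa=c_0/2$ and add the mean of Lemma 1 to Eq.~\eqref{entropy}. Gaussian moments give $\eps^2\av{s_0^3}\le C\eps^2(X+L)^3\le C\mathcal E$, and also $\Delta^2/\sqrt\eps\le\mathcal E$. By Eq.~\eqref{coercive}, $\eps|u|^2\le C[\Delta+w(\uo)+|u-\uo|^2]$, so the term in $t$ is absorbed for a small fixed $t$. Since $5/3<2$, Young's inequality absorbs the bound of Lemma 2. We obtain
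\begin{equation}
\mathcal F(\Q)\ge F_*-C\mathcal E+c\,\av{|\nabla u|^2+D+w(\uo)}.\label{final}
\end{equation}
With Eq.~\eqref{upper}, this gives $P\le P_0+\Pi+C\mathcal E$. The potential $v_{12}$ enters the constants only through an upper bound, so Theorem 1 is proved. Theorem 2 is derived from Eq.~\eqref{final} in Appendix C.

\section{Phase Separation of the Quasi-2D Mixture}

Fix $\gamma\ne1$ and assume $|\hm_i|\le\Delta/2$. The pressure is convex, and equilibrium densities are the slopes $n_i$ of its tangent planes. Put $\delta n_i=n_i-n_i^0$. Suppose $\partial_i\Pi$ is Lipschitz with constant $K$ within a distance $t\le\Delta/2$ along the $\mu_i$ axis. Bounding the slope by forward and backward difference quotients, Theorem 1 gives
\begin{equation}
|\delta n_i-\partial_i\Pi|\le C\mathcal E/t+Kt.\label{slope}
\end{equation}

\textit{Miscible side.} For $\gamma<1$, the maximizer $q$ in Eq.~\eqref{Pi} is unique and $\nabla\Pi=q$ is Lipschitz with $K=C/\eps$. Taking $t=c\sqrt\eta\,\Delta$, we find
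\begin{equation}
\delta n_i=q_i+O(\sqrt\eta\,X).
\end{equation}
On their natural scale $X$, the densities thus become continuous as $\eta\to0$. Any thermal demixing has vanishing contrast.

\textit{Immiscible side.} For $\gamma>1$, the maximum in Eq.~\eqref{Pi} lies on an axis, so $\Pi=\max_i(\hm_i)_+^2/2g_{ii}$. Its two branches meet on the ray $\hm_1/\sqrt{g_{11}}=\hm_2/\sqrt{g_{22}}>0$. Consider a point on branch $i$, with $\hm_i$ of order $\Delta$, at a distance $t$ from this ray. Equation~\eqref{slope} gives
\begin{equation}
\delta n_i=\frac{\hm_i}{g_{ii}}+O\Big(\frac{\mathcal E}t+\sqrt\eta\,X\Big),\qquad \delta n_j=O\Big(\frac{\mathcal E}t\Big).\label{jump}
\end{equation}
Since $\mathcal E=\eta\Delta X$, the excess density passes from one species to the other within a strip of relative width $O(\eta)$.

The species also avoid each other in space, even inside that strip. Let $W^{12}$ and $\Sigma_i^{12}$ be the parts of $W$ and $\Sigma_i$ proportional to $v_{12}$, and define the overlap
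\[
\mathcal O=\frac{\langle W^{12}\rangle-\langle W^{12}\rangle_0}{A}-\sum_i\Sigma_i^{12}\,\delta n_i .
\]
This is the finite-range form of $g_{12}\langle[\hat n_1(x)-n_1^0][\hat n_2(x)-n_2^0]\rangle$. Along the line $v_{12}\to(1+t)v_{12}$, $\mu_i\to\mu_i+t\Sigma_i^{12}$, the $\hm_i$ stay fixed, and the convex function $P-P_0$ has slope $-\mathcal O$ at $t=0$. For $\gamma>1$, $\Pi$ is constant near $t=0$. For $\gamma<1$, it has slope $-g_{12}q_1q_2$ and second derivative $O(\Delta X)$. Difference quotients therefore give
\begin{equation}
\mathcal O=\begin{cases}g_{12}q_1q_2+O(\sqrt\eta\,\Delta X),&\gamma<1,\\ O(\eta\,\Delta X),&\gamma>1.\end{cases}
\end{equation}

The two behaviors are distinct once $\Delta$ is small and $X$ exceeds a constant, which depends on $\gamma$ but not on $\eps$. At that value of $X$ the phase-space densities $2\pi n_i/m_i$ are $\ln(1/\eps)+O(1)$. The BKT value $\ln(380/m_ig_{ii})$ \cite{PS} has the same form. The criterion $\gamma=1$ therefore holds down to an additive constant from the BKT density.

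\textit{Coexistence and solubility.} Now take the limit of Theorem 2. Near the ray, $b_j=(\gamma-1)\hm_j[1+o(1)]$. Solving $p_1=p_2$ and inserting Eq.~\eqref{Sigma}, we obtain the coexistence curve
\begin{gather}
\frac{\mu_1-\eps\sigma_1}{\sqrt{g_{11}}}-\frac{\mu_2-\eps\sigma_2}{\sqrt{g_{22}}}
=\frac{m_1\sqrt{g_{11}}\,\Phi(\hm_1)-m_2\sqrt{g_{22}}\,\Phi(\hm_2)}{2\pi}+o(\sqrt\eps),\label{coex}\\
\Phi(y)=(2-\gamma)(1-\ln y)+(\gamma-1)\ln(\gamma-1)-\ln2 .\nonumber
\end{gather}
The explicit dependence on $\Delta$ has cancelled. At a distance from this curve equal to any fixed multiple of $\eps$, difference quotients give the densities of a single branch up to $o(X)$. Zero-temperature mean-field theory has zero on the right of Eq.~\eqref{coex}. The leading thermal shift is proportional to $(2-\gamma)(m_1\sqrt{g_{11}}-m_2\sqrt{g_{22}})L$. It is absent in symmetric mixtures and changes sign at $\gamma=2$.

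On branch $i$, at a distance of order $\Delta$ from the curve, take difference quotients in $\mu_j$ with step $t\Delta$ and let $t\to0$ last. The density of the dissolved species is
\begin{equation}
\frac{2\pi n_j}{m_j}=\ln\frac1{b_j}-\sum_{\nu\ge1}\ln(1-e^{-\nu\omega_j})+o(1).\label{sol}
\end{equation}
Saturation is reached as $b_j$ approaches $(g_{12}-\sqrt{g_{11}g_{22}})\,q_i$, with $q_i=\hm_i/g_{ii}$. The saturated phase-space density lies below the BKT value of species $j$ by $\ln X+O(1)$. When atoms of species $j$ are added, they separate out before reaching their own BKT density.

\textit{Trapped profiles.} Add radial potentials $\frac12m_i\Omega_i^2|x|^2$. As $\Omega_i\to0$ at fixed ratio, the local density approximation is exact (Appendix D). Take $\mu_i$ and $\Delta$ of order $\sqrt\eps$, so that the dense center holds a finite fraction of the atoms and $\eta=O(\sqrt\eps)$. Put $\alpha_i=\hm_i/\sqrt{g_{ii}}$, evaluated at the center, and $\beta_i=m_i\Omega_i^2/\sqrt{g_{ii}}$. Suppose $\gamma>1$ and $0<\alpha_1<\alpha_2<\alpha_1\beta_2/\beta_1$, with fixed margins. Then Eq.~\eqref{jump} gives a core of species 2 with radius $r_*$ and a ring of species 1 extending to $r_1$, where
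\begin{equation}
r_*^2=2\,\frac{\alpha_2-\alpha_1}{\beta_2-\beta_1},\qquad r_1^2=\frac{2\alpha_1}{\beta_1}.
\end{equation}
The interface is located to relative accuracy $O(\sqrt\eps)$. This resolves its thermal displacement, which enters through $\Sigma_i$ and is generically of relative order $\sqrt\eps\ln(1/\eps)$. Inside the core and the ring, the expelled species retains the phase-space density $\frac12\ln(1/\eps)+O(1)$.

For Na ($i=1$) and Rb ($i=2$), the parameters of Ref.~\cite{Liao} give $\gamma\approx1.16$, $\beta_2/\beta_1\approx3.4$ and $m_2\sqrt{g_{22}}/(m_1\sqrt{g_{11}})\approx3.6$. A weakly coupled mixture with these ratios separates with Rb inside, as observed, and thermal fluctuations shrink the core at fixed chemical potentials. With $b_1\approx k_B\times8$ nK and $T\approx99$ nK, Eq.~\eqref{sol} gives a Na phase-space density of about $2.7$ just inside the core, against about $70$ in the ring. These last numbers are an extrapolation, since the experiment has $\mu/k_BT\approx0.5$.

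\section{Conclusion and Outlook}

We have derived the pressure of a weakly interacting quasi-2D Bose mixture of arbitrary mass ratio, with one error bound covering the degenerate normal gas, the fluctuation region and the quasicondensate. It establishes the finite-temperature miscibility criterion and the trapped core-and-ring structure. The next order gives the coexistence curve \eqref{coex} and the solubility \eqref{sol}. Both could be tested by tuning $g_{12}$ with a Feshbach resonance.

The results have three limitations. They concern weak potentials, for which the Born approximation is accurate, and we have not computed the constants in the error terms. They confine the change of composition to a narrow strip but do not prove that $P$ is nonanalytic at fixed $\eps$. Finally, inside the fluctuation region they bound the $O(\eps)$ term without evaluating it. Locating the end of the demixing line and the BKT transitions of the mixture would require that term.

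\appendix

\section{Local Energy Bound}

We prove Lemma 1. Put $s=|u|^2+D+s_0$. Then $\|\phi\|_x^2\le Cs$ and $\mu_i'\le C\eps s_0$. The first term $J_x$ of Eq.~\eqref{U} satisfies $J_x\ge V_x(\phi)/(1+C\eps s)$. Since $v$ is bounded and has range $R$,
\begin{equation}
|V_x(f)-V_x(f')|\le C\eps(\|f\|_x+\|f'\|_x)^3\|f-f'\|_x .\label{lip}
\end{equation}

\textit{Small fields, $s\le\delta/\eps$.} Here $\uo=u$. Replacing $\phi$ by $Y+u(x)\chi$ and using Eq.~\eqref{lip},
\[
U_x\ge I_x(u)-C\eps s^{3/2}D^{1/2}-C\eps^2s^3\ge I_x(u)-\tfrac\kappa2D-C_\kappa\eps^2s^3 .
\]
We have $\eps^2D^3\le\delta^2D$. By Eq.~\eqref{coercive}, $\eps^2|u|^6\le C\delta\,w(u)+C\eps^2X^3$. Fix $\delta<1$ so small that $C_\kappa\eps^2s^3\le\frac\kappa2[D+w(u)]+C_\kappa'\eps^2s_0^3$. Since $I_x(u)+\Delta|u|^2=F_*+w(u)+\mathcal R_x$, the claim follows for any $c_\kappa\le\kappa/2$.

\textit{Large fields, $s>\delta/\eps$.} Fix a small $\vartheta>0$. If $D+s_0\ge\vartheta s$, then $\kappa D\ge\kappa\vartheta s-s_0$. Otherwise $|u|^2\ge(1-\vartheta)s$ and $\|\phi-u\chi\|_x^2\le2\vartheta s$. In that case Eq.~\eqref{lip} gives $V_x(\phi)\ge c\eps s^2$, so $J_x\ge c\delta s$. In both cases the left side of the lemma is at least $c's-s_0-C\Delta Ls$, where $c'>0$ depends on $\kappa$.

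On the right side, every term of $I_x(\uo)-I(\uo)$ contains a factor $Y$ or a contraction of two such factors. Since $\eps|\uo|^3\le\sqrt s$,
\[
|F_*|+\Delta X+|\mathcal R_x|\le C(\sqrt{ss_0}+\eps s_0^2+\Delta s),\qquad w(\uo)+|u-\uo|^2\le Cs .
\]
For every $t>0$ we also have
\[
s_0+\sqrt{ss_0}+\eps s_0^2\le ts+C_{t,\delta}\,\eps^2s_0^3 .
\]
Indeed, if $\eps s_0$ is below a small constant, the first term on the right suffices because $\eps s>\delta$. Otherwise $s_0$ and $\eps s_0^2$ are both $O(\eps^2s_0^3)$, and $\sqrt{ss_0}\le ts+s_0/t$. Choosing $t$, $c_\kappa$ and $\Delta$ small completes the proof.

\section{Control of Thermal Fluctuations}

We prove Lemma 2 by estimating Wick powers against the regularity of the shift, as in the variational method of Ref.~\cite{BG}. Write $\|F\|_p=(\av{|F|^p})^{1/p}$, and let $K_\ell$ average over a square of side $\ell$. Call a stationary field \emph{logarithmic} if $\|K_\ell\zeta\|_6\le C(\ell^2\Delta)^{-1/48}$, and \emph{white} if $\|K_\ell\zeta\|_6\le C/(1+\ell)$. For polynomials of bounded degree in $Y$, Gaussian hypercontractivity reduces these conditions to variance bounds. Because
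\begin{equation}
L/(1+\ell)\le L\Delta^{1/48}(\ell^2\Delta)^{-1/48},\label{white}
\end{equation}
a white field is logarithmic even after multiplication by $L$.

\textit{Decomposition.} Expand $I_x(u)-I(u)$ in Wick polynomials of $Y$. The terms independent of $u$ have mean zero and can be dropped.

Let $\Gamma_\nu(x)$ be the covariance of axial level $\nu$ of either species. From $G_{k\nu}\le e^{-\nu\omega_i}/(k^2/2m_i+\Delta)$ and the Hausdorff--Young inequality, its ordinary $L^p$ norm is at most $C_pe^{-\nu\omega_i}\Delta^{-1/p}$ for $2\le p<\infty$. Consider a Wick monomial of degree $n\le3$ in these levels, with arbitrary fixed displacements. By H\"older's inequality, its $K_\ell$ average has variance at most
\[
C\ell^{-1/12}\prod_{a=1}^n\|\Gamma_{\nu_a}\|_{L^{24n}}\le C(\ell^2\Delta)^{-1/24}e^{-c\sum_a\nu_a}.
\]
The axial matrix elements of $v$ are bounded by $\sup v$, so the sums over levels converge. Thus $\psi$ is logarithmic. The terms of Wick degree two and three are $\eps$ times a logarithmic field times a monomial in $u$ of degree two and one, respectively.

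The term of Wick degree one is the mean derivative of $I_x$ with respect to $Y$, applied to $Y$. Split $Y=\psi(x)\chi+Y'$. Shifting $Y$ by a constant multiple of $\chi$ is the same as shifting $u$, so the first part contributes $\psi\cdot\nabla I(u)$. The second part contributes linear functionals of $Y'$, bounded in the norm $\|\cdot\|_x$. They are multiplied by $\eps$ and a cubic monomial in $u$, or by $\Delta+\eps L$ and a linear one. Such a functional has spectral density at most $C[\sum_{\nu\ge1}G_{k\nu}+\min(k^2,1)G_{k0}]$. This is uniformly bounded and integrable, so the functional is white.

Hence $\av{\mathcal R}$ is the mean of finitely many terms of four types:
\begin{itemize}
\item[(a)] $\psi\cdot\nabla w(\uo)$;
\item[(b)] a logarithmic field, times $\eps$, times a monomial in $\uo$ of degree one or two;
\item[(c)] a white field, times $\eps$ and a cubic monomial in $\uo$, or times $\Delta$ and a linear one;
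\item[(d)] $-2\Delta\,\psi\cdot u$.
\end{itemize}
In (d), the low modes contribute a positive amount, since $\E\psi_k^*u_k=-G_k$. By Cauchy--Schwarz, the others contribute at most $C\Delta\|\nabla u\|_2(\int_{k^2>\Delta}k^{-4}d^2k)^{1/2}\le C\Delta\tau$ in modulus.

\textit{Sum over scales.} The other terms have the form $\zeta F(\uo)$. Let $\ell_n=2^{-n}\ell_0$ and $\delta_dF=F(\cdot+d)-F$. The operator $K_{\ell_{n-1}}$ is the average of four translates of $K_{\ell_n}$. Telescoping therefore gives
\begin{equation}
|\av{\zeta F}|\le\|K_{\ell_0}\zeta\|_6\|F\|_{6/5}+\sum_{n\ge1}\|K_{\ell_n}\zeta\|_6\sup_{|d|\le\ell_n}\|\delta_dF\|_{6/5}.\label{tele}
\end{equation}
No independence between $\zeta$ and $F$ is needed. Take $\ell_0=\Delta^{-1/2}$, so that $\|K_{\ell_n}\zeta\|_6\le C2^{n/24}$.

For $|d|\le\ell_n$, the definition of $\tau$, Eq.~\eqref{coercive} and interpolation give
\[
\|\delta_d\uo\|_2\le2^{-n}\tau,\qquad \|\uo\|_4^4\le C(X^2+X\tau^2),\qquad \|\delta_d\uo\|_3\le C2^{-n/3}X^{1/3}(1+\tau)^{2/3}.
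\]
Each $F$ in (a)--(c) has $|\nabla F|\le C\eps(X+|u|^2)\le C(\Delta+\sqrt{\eps w})$. Moreover $\|\sqrt{\eps w(\uo)}\|_2\le\Delta\tau/\sqrt X$. Thus
\begin{equation}
\|\delta_dF\|_{6/5}\le C\Delta\|\delta_d\uo\|_2+\frac{C\Delta\tau}{\sqrt X}\|\delta_d\uo\|_3\le C\Delta2^{-n/3}(1+\tau)^{5/3},\label{incr}
\end{equation}
and the series in Eq.~\eqref{tele} is at most $C\Delta(1+\tau)^{5/3}$.

It remains to bound the first term of Eq.~\eqref{tele}. For (a), put $\lambda=C\eps(X+|u|^2)$ with $C$ large. Then $\lambda$ bounds the Hessian of $w$ on the segment from $u$ to $u-\nabla w/\lambda$. Since $w\ge0$ at the endpoint, $|\nabla w|^2\le2\lambda w$. H\"older's inequality gives
\begin{equation}
\|\nabla w(\uo)\|_{4/3}\le C\Delta(1+\tau)^{3/2}.\label{grad}
\end{equation}
For (b), $\|F\|_{6/5}\le C\Delta(1+\tau)$. For (c), the white field supplies a factor $\sqrt\Delta$, and the term is at most
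\[
C\sqrt\Delta\,\eps(X^{3/2}+\|\uo\|_4^3)\le C\Delta^2/\sqrt\eps+C\Delta^{3/2}\tau^{3/2}.
\]
Adding these bounds proves Lemma 2.

\section{Fluctuation Correction to the Pressure}

We prove Theorem 2. Here $X\to\infty$ and $\eps^2(X+L)^3=o(\Delta)$. By passing to subsequences, we may assume that $\hm_i/\Delta$ converges. Call $i$ \emph{active} if it maximizes the limit of $(\hm_i)_+^2/(g_{ii}\Delta X)$. Inactive branches lie lower by an amount of order $\Delta X$ and do not affect $\max p_i$. For active $i$, both $\hm_i$ and $b_j$ are at least $c\Delta$, because $\gamma>1$.

Let $\mathcal W$ be the union, over active $i$, of the circles $|u_i|^2=\hm_i/g_{ii}$, $u_j=0$. Each $u_*\in\mathcal W$ is a critical point of $w$. Half the Hessian there is a matrix $M$ with eigenvalues $2\hm_i$ and $0$ on species $i$, and $b_j$ twice on species $j$. This nondegeneracy, compactness on the scale $\sqrt X$ and quartic growth give $w(u)\ge c\Delta\,{\rm dist}(u,\mathcal W)^2$. Taylor's theorem gives, for all $u$ and with $y=u-u_*$,
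\begin{gather}
\min\{w(u),\Delta X\}\ge w(u_*)+y\cdot My-C\Delta X^{-1/2}|y|^3,\label{taylor}\\
|\nabla w(u)-2My|\le C\Delta(X^{-1/2}|y|^2+X^{-1}|y|^3).\label{taylor2}
\end{gather}
In Eq.~\eqref{taylor}, $C$ is chosen so that the right side is negative for $|y|\ge c\sqrt X$. Equation~\eqref{taylor2} also holds with $\nabla w(\uo)$ in place of $\nabla w(u)$.

With $f(t)=t-\ln(1+t)$, a real mode of mass $m$ and eigenvalue $\lambda\ge0$ will contribute
\begin{equation}
\frac12\int\frac{d^2k}{(2\pi)^2}\,f\Big(\frac{\lambda-\Delta}{k^2/2m+\Delta}\Big)=\frac m{4\pi}\Big[\lambda\ln\frac\lambda\Delta-\lambda+\Delta\Big].\label{mode}
\end{equation}
Let $\Lambda(M)$ be the sum over the four modes. Then $p_i=\Pi-w(u_*)+\Lambda(M)$.

\textit{Lower bound.} In Eq.~\eqref{lower}, take a Gaussian law whose axial ground component has mean $u_*$ and inverse covariance $G_k^{-1}+M+\kappa\Delta-\Delta$, with $\kappa>0$ small. For each real mode put $t_k=(\lambda+\kappa\Delta-\Delta)G_k$. Then $G_k$ changes by $\delta G_k=-G_kt_k/(1+t_k)$, and
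\[
\int|\delta G_k|\,d^2k\le C\ln(2/\kappa),\qquad \int|k||\delta G_k|\,d^2k\le C_\kappa\sqrt\Delta.
\]
Let $\int'$ denote the sum over modes and the integral $\int d^2k/(2\pi)^2$. The entropy and, by Wick's theorem, the energy per area are
\begin{gather*}
(e^\Delta-1)|u_*|^2+\tfrac12{\textstyle\int'}\big[\ln(1+t_k)-t_k/(1+t_k)\big],\\
I(u_*)+\tfrac12{\textstyle\int'}\delta G_k\,[\lambda-\Delta+O(\Delta L|k|)]+O_\kappa(\eps).
\end{gather*}
The error in brackets arises because the Hessian of the mean energy has a kernel of range $R$ and size $O(\Delta L)$. The two lines add up to
\[
F_*+w(u_*)-\tfrac12{\textstyle\int'}f(t_k)+O\big(\Delta\kappa\ln(2/\kappa)\big)+o(\Delta).
\]
Rescale $k$ by $\sqrt\Delta$, use dominated convergence, and then let $\kappa\to0$. This gives $P\ge P_0+p_i-o(\Delta)$.

\textit{Upper bound: labeling squares.} Choose $\Q$ with $\mathcal F(\Q)$ within $1/A$ of the infimum. The lower bound on $P$ and Eq.~\eqref{final} show that $|\nabla u|^2$, $D$ and $\min\{w(u),\Delta X\}$ have mean $O(\Delta)$. Now fix a small $\kappa$ in Lemma 1. The derivation of Eq.~\eqref{final} for this $\kappa$ gives $\tau\le C_\kappa$.

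We use block labels, as in contour arguments for $\phi^4$ models \cite{CGW}. Tile the torus by squares of side $B/\sqrt\Delta$, where $B=\ln X$. Call a square \emph{good} if the integral of $|\nabla u|^2+w(\uo)$ over it is at most $B^3$. By Markov's inequality, the expected fraction of bad squares is $O(1/B)$.

On a good square, the mean of ${\rm dist}(\uo,\mathcal W)^2$ is $O(B)$. By the 2D Poincar\'e--Sobolev inequality, $u$ differs from its mean by $O(B^{3/2})$ in the normalized $L^6$ norm. Hence $u-u_*$ is $O(B^{3/2})$ in that norm for some $u_*$ in a fixed unit net of $\mathcal W$, which has $O(\sqrt X)$ points. Assign to the square this $u_*$, its matrix $M$, and the number $w_*=w(u_*)$. On bad squares put $M=0$, $u_*=0$ and $w_*=\Lambda(0)=O(\Delta)$. The number of possible labelings is at most $\exp(CA\Delta\ln X/B^2)=e^{o(\Delta)A}$.

\textit{Upper bound: the remainder.} Terms of type (c) are $o(\Delta)$, by Eq.~\eqref{white} and $\Delta\ll\sqrt\eps$. For type (b), use Eq.~\eqref{tele} with $\ell_0=B/\sqrt\Delta$ and $\|\delta_dF\|_{4/3}\le C\eps\sqrt X\,|d|\sqrt\Delta$. The result is $C\Delta(B^{-1/24}+B/\sqrt X)=o(\Delta)$.

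For type (a), put $F=\nabla w(\uo)-2M(u-u_*)$. Its part on the good squares is $o(\Delta)$ in $\|\cdot\|_2$, by Eq.~\eqref{taylor2}. Its part on the bad squares is $O(\Delta B^{-1/12})$ in $\|\cdot\|_{6/5}$, by Eq.~\eqref{grad} and H\"older's inequality. So $\|F\|_{6/5}=o(\Delta)$ and $\|F\|_{4/3}=O(\Delta)$.

Take $\ell_0=\Delta^{-1/2}$. Pairs of points $x,x+d$ in the same square obey Eq.~\eqref{incr}. The other pairs occupy a fraction $O(2^{-n})$, so $\|\delta_dF\|_{6/5}\le C\Delta2^{-n/12}$. Dominated convergence in Eq.~\eqref{tele} then gives $\av{\psi\cdot F}=o(\Delta)$. Altogether,
\[
\av{\mathcal R}=\av{2\psi\cdot M(u-u_*)-2\Delta\,\psi\cdot u}+o(\Delta).
\]

Insert this and Eq.~\eqref{taylor} into Lemma 1, and complete the squares in $\Psi=\psi+u$, the axial ground amplitude of $\phi$. This leaves a term $-\psi\cdot(M-\Delta)\psi$. The matrix $M$ is constant on each square and the Wick squares of $\psi$ are logarithmic. We may therefore replace products of $\psi$ by their Gaussian means, at a cost $O(\Delta B^{-1/24})$. We find $\av U\ge F_*+\E\mathcal Q/A-C\kappa\Delta-o(\Delta)$, where $C$ is independent of $\kappa$ and
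\[
\mathcal Q=\int d^2x\Big[w_*+(\Psi-u_*)\cdot M(\Psi-u_*)-\Delta|\Psi|^2-\frac1{2A}\sum_k{\rm tr}\,(M-\Delta)G_k\Big].
\]
The labels are random, but $\mathcal Q$ is at least its minimum over all labelings. The Gibbs variational principle gives
\begin{equation}
S(\Q)+\E\mathcal Q\ge-\ln\sum_{\rm labelings}\E_\G\,e^{-\mathcal Q}.\label{labels}
\end{equation}

\textit{Upper bound: the Gaussian integral.} Fix a labeling and put $\mathcal K=G^{-1}-\Delta>0$. The form $\langle\Psi,\mathcal K\Psi\rangle+\langle\Psi-u_*,M(\Psi-u_*)\rangle$ has a nonnegative minimum. The $\Psi$-dependent part of $\mathcal Q$ therefore contributes at most $\det[(\mathcal K+M)(\mathcal K+\Delta)^{-1}]^{-1/2}$ to $\E_\G e^{-\mathcal Q}$. The logarithm of this determinant is
\[
\int_0^\infty\frac{dt}t\,{\rm Tr}\big[e^{-t(\mathcal K+\Delta)}-e^{-t(\mathcal K+M)}\big].
\]
Apply the Golden--Thompson inequality ${\rm Tr}\,e^{-t(\mathcal K+M)}\le{\rm Tr}\,e^{-t\mathcal K}e^{-tM}$. Since $M$ does not mix the species and $\mathcal K$ is scalar on each, we get
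\[
\ln\E_\G e^{-\mathcal Q}\le\int d^2x\Big[-w_*+\frac1{2A}\sum_k{\rm tr}\,f\big((M-\Delta)G_k\big)\Big].
\]
Now $G_k\le1/(k^2/2m_i+\Delta)$, and $f(yt)$ increases with $y\ge0$. By Eq.~\eqref{mode}, the bracket is at most $\Lambda(M)-w_*$ as $A\to\infty$. This equals $p_i-\Pi$ on a good square and zero on a bad one, while $\max_ip_i\ge\Pi$. Equations~\eqref{upper} and \eqref{labels} yield $P\le P_0+\max_ip_i+C\kappa\Delta+o(\Delta)$. Letting $\kappa\to0$ proves Theorem 2.

\section{Thermodynamic Limit and Weak Traps}

We include this standard argument \cite{Robinson} for completeness. Dirichlet squares separated by corridors of width $R$ do not interact. The product of their partition functions is thus a lower bound for any region containing them. It follows that the Dirichlet pressure has a limit $P_D$. The bound of Section IV applies to the upper limit of the torus pressures. After decreasing $\Delta_0$, it makes $P_D$ finite, and hence continuous, near and below all chemical potentials considered.

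Conversely, take a partition of unity $\sum_a\theta_a(x)^2=1$ on a grid of spacing $\ell$, with supports of side $\ell+\sqrt\ell$ and $\sum_a|\nabla\theta_a|^2\le C/\ell$. The second quantization of the isometry $f\mapsto(\theta_af)_a$ maps any state to a state of these Dirichlet squares. It preserves entropy and particle numbers, and raises the kinetic energy by at most $CN/\ell$. The interaction within the squares is at most $W$, since $\sum_a\theta_a(x)^2\theta_a(x')^2\le1$. For an external potential $\mathcal V=(\mathcal V_1,\mathcal V_2)$, subadditivity of entropy gives
\[
\ln\Xi\le\sum_a\ln\Xi_a\Big(\mu-\min_{{\rm supp}\,\theta_a}\mathcal V+C/\ell\Big).
\]
For $\mathcal V=0$, the two bounds show that $P$ exists and equals $P_D$.

For a harmonic potential $\mathcal V(x/\lambda)$, let $\lambda\to\infty$ and then $\ell\to\infty$. Distant squares are dominated by the ideal gas, and we obtain
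\[
\lambda^{-2}\ln\Xi\to\int P(\mu-\mathcal V(y))\,d^2y.
\]
The same holds after a small continuous perturbation of $\mathcal V$ with compact support. By convexity in that perturbation, every weak limit of the rescaled density profile lies between the one-sided derivatives of $P$ at $\mu-\mathcal V(y)$. The density bounds of Section V apply to both derivatives.

\end{document}
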